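\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\KO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Str}{2^{<\omega}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\dg}[1]{\mathbf{#1}}

\title{Sound Approximations and the Complements of Lower Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Call a Turing degree $\dg a$ omissible if some countable structure has copies in exactly the degrees that are not below $\dg a$. Greenberg, Montalb\'an and Slaman noted that no upper bound on these degrees was known, and asked whether they are all hyperarithmetic. By treating a presentation of a structure as a strategy that learns through finite states of knowledge, we prove that they are not. We also find the exact bound: the ideal generated by the omissible degrees consists of the degrees hyperarithmetic in Kleene's $\KO$. Along the way we show that every hyperarithmetic hyperimmune-free degree is omissible.
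\end{abstract}

\section*{Introduction}

The \emph{degree spectrum} of a countable structure is the set of Turing degrees that compute a copy of it. Slaman \cite{Sla98} and Wehner \cite{Weh98} discovered that the nonzero degrees form a spectrum. Kalimullin raised the problem of replacing $\dg 0$ by another degree: for which $\dg a$ is $\{\dg x \mid \dg x\not\le\dg a\}$ a spectrum? We call such a degree \emph{omissible}. Relativizing the Slaman--Wehner theorem does not solve the problem, since a degree incomparable with $\dg a$ has to build the structure with no access to $\dg a$.

Greenberg, Montalb\'an and Slaman \cite[\S1]{GMS13} pointed out that there are only countably many omissible degrees, but that no upper bound on them was known. They asked: ``Are they all hyperarithmetic?'' This is the question we settle.

Our vocabulary comes from the theory of learning of Berardi and de'Liguoro \cite{BdL14}. There an ideal, non-effective object is described by a state of knowledge that is both sound and complete. A learning strategy is continuous, so it only ever depends on finite sound approximations of that state. Learning is monotonic when no answer is withdrawn. The theory was designed to extract algorithms from classical proofs. We use its terms in showing that certain algorithms do not exist.

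We build a structure out of blocks, each made of questions and their possible answers. Any presentation of a block determines a continuous strategy that answers the questions one after another. If the presentation has hyperimmune-free degree, we can force this strategy to be monotonic, and its answers then spell an infinite binary sequence. The isomorphism type of the block records whether this sequence has infinitely many sound approximations. Nobody has to recognize soundness while building the block, so soundness can be as complex as $\Pi^1_1$. This is what takes us beyond the hyperarithmetic sets.

The main result is that there is a structure whose spectrum omits exactly two degrees, $\dg 0$ and a minimal degree $\dg a$ such that $\dg a\vee\dg 0''$ is the degree of Kleene's $\KO$ (Theorem \ref{thm:main}). So $\dg a$ is omissible and not hyperarithmetic. Moreover, a degree is an upper bound for the omissible degrees if and only if it computes every set hyperarithmetic in $\KO$ (Theorem \ref{thm:ideal}).

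\medskip
We begin in \S\ref{sec:example} with Wehner's argument, which suggests our main definition and a running example. Blocks are studied in \S\ref{sec:blocks}. In \S\ref{sec:learning} we assemble them into a structure and obtain a sufficient condition for being a spectrum. In \S\ref{sec:ideal} we find non-hyperarithmetic degrees that meet the condition, and in \S\ref{sec:bound} we prove the matching upper bound.

\subsection*{Related works}

Kalimullin proved that low degrees and c.e.\ degrees are omissible, and that some degree below $\dg 0''$ is not \cite{Kal07,Kal08a,Kal08b}. The closest work to ours is by Andrews, Cai, Kalimullin, Lempp, Miller and Montalb\'an \cite{ACK16}. For $\dg 0'\le\dg a\le\dg 0''$ they show that $\dg a$ is omissible if $\dg a'=\dg 0''$, and is not if $\dg a''>\dg 0'''$. All earlier examples of omissible degrees known to us lie below $\dg 0''$.

Other large spectra are the hyperimmune degrees \cite{CK10}, the non-hyperarithmetic degrees \cite{GMS13} and, by a recent result of Harrison-Trainor, the non-arithmetic degrees \cite{HT25}. None of these is the complement of a lower cone. It is also known that every co-null spectrum contains the degree of $\KO$ (see \cite[\S1]{GMS13}). This says that an omissible degree is not above $\KO$, which gives no upper bound.

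From \cite{BdL14} we take the vocabulary, but no theorem. Two of our devices come from computable structure theory. Coding paths of a tree by automorphisms, through groups of finite sets, goes back to Makkai \cite{Mak81}. Controlling an opposing copy by temporary labels goes back to Goncharov \cite{Gon80}. Turetsky \cite{Tur20} combined the two against computable copies, in a study of computable categoricity. What we add is a way of writing an oracle into such a structure, and a way of controlling copies computed by a set that the construction cannot see. The classes $\Lim(Q)$ below are higher $\Pi^0_2$ classes in the sense of \cite{BGM17}. The trees of Lemma \ref{lem:trees} are those of Spector \cite{Spe56} and of Miller and Martin \cite{MM68}.

\section{Omitting degrees by learning}\label{sec:example}

Structures are relational, in a computable language, and copies have universe $\omega$. Those we build can be replaced by graphs with the same spectrum \cite{HKSS02}. We identify sets of numbers with binary sequences. We write $\preceq$ for the initial segment relation and $\rho X$ for concatenation. The $\{0,1\}$-valued Turing functionals are $\Phi_0,\Phi_1,\dots$. For a string $\sigma$, we denote by $\Phi_j^\sigma$ the longest initial segment of the output obtained from $\sigma$ within $|\sigma|$ steps. A set $A$ is \emph{hyperimmune-free} if every $A$-computable function is bounded by a computable one. We write $\le_h$ for hyperarithmetic reducibility, and refer to \cite{Sac90} for its basic theory.

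Here is a version of Wehner's proof that $\dg 0$ is omissible. Let $V_j$ be the c.e.\ set of finite initial segments of the partial function $\Phi_j^\emptyset$. The task is to list all and only the pairs $(j,\sigma)$ with $\sigma\notin V_j$. Each $\sigma$ is written bit by bit, with no signal that it has ended.

A noncomputable $X$ can do this. For each $j$ and $\rho$ it writes $\rho$, and it appends the next bit of $X$ whenever the current string shows up in $V_j$. The process stops because $\rho X\ne\Phi^\emptyset_j$. A computable agent cannot do it. The first string it starts writing next to $j$ is a partial function with an index computable from $j$, and at a fixed point that string belongs to $V_j$.

The argument has two halves. A set we wish to keep eventually leaves $V_j$, while the sequence written by a set we wish to omit does not. We retain these two properties and drop the requirement that $V_j$ be enumerable. For $Q\subseteq\Str$ put
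\[
\Lim(Q)=\{X\in2^\omega \mid X\rs n\in Q \text{ for infinitely many } n\}.
\]
We think of the strings in $Q$ as finite sound approximations, and of the members of $\Lim(Q)$ as the ideal objects they approximate.

\begin{definition}[Approximable Class]\label{def:approx}
Let $\I\subseteq2^\omega$ be closed downward under $\le_T$. We say that $\I$ is \emph{approximable} if there are sets $Q_j\subseteq\Str$, with $\{(j,\sigma)\mid\sigma\in Q_j\}$ a $\Pi^1_1$ set, such that for all $j$:
\begin{enumerate}
\item[\rm(A1)] $\Lim(Q_j)\subseteq\I$;
\item[\rm(A2)] if $A\in\I$ and $\Phi_j^A$ is total, then $\Phi_j^A\in\Lim(Q_j)$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:hyp}
Let $A$ be hyperarithmetic, and let $Q_j$ be the set of finite initial segments of $\Phi_j^A$. These sets are uniformly hyperarithmetic. Also $\Lim(Q_j)=\{\Phi_j^A\}$ if $\Phi_j^A$ is total, and $\Lim(Q_j)=\emptyset$ otherwise. Hence $\{X\mid X\le_TA\}$ is approximable. For $A=\emptyset$ we recover the sets $V_j$.
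\end{example}

Once $Q_j$ is not enumerable, $X$ cannot tell when to stop writing. So we let it write forever, in a medium whose isomorphism type forgets what was written unless it lies in $\Lim(Q_j)$. We then have to make sure that a member of $\I$ cannot avoid writing. These are the tasks of the next two sections.

\section{States of knowledge and their translations}\label{sec:blocks}

As in \cite{BdL14}, a \emph{knowledge structure} is a countable set of \emph{answers}, partitioned according to the \emph{question} they answer. A \emph{state of knowledge} contains at most one answer to each question. We view a state as a partial function $b$ from questions to answers.

Fix a $\Pi^1_1$ set $Q\subseteq\Str$. By Kleene's normal form there are uniformly computable nonempty trees $U_\sigma\subseteq\omega^{<\omega}$ such that
\[
\sigma\in Q\iff U_\sigma\text{ has no infinite path.}
\]
Our knowledge structure has the following questions.
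\begin{itemize}
\item A question $*$, of level $\lev(*)=0$. Its answers are the finite sets $w\subseteq\Str$.
\item For each $\sigma\in\Str$ and $n\in\omega$ a question $(\sigma,n)$, of level $|\sigma|+n$. Its answers are the finite subsets of $U_\sigma\cap\omega^n$.
\end{itemize}
Answers are tagged by their question, so that different questions have no answer in common. The level of an answer is that of its question. Each level has finitely many questions, and the questions do not depend on $Q$.

The answers to one question form a group under symmetric difference, written $+$. The empty set is the \emph{zero answer}. The question $(\sigma,0)$ has two answers, $\emptyset$ and $\{\langle\rangle\}$, which we identify with the bits $0$ and $1$. For an answer $g$ to $(\sigma,n+1)$, let $\pi(g)$ be the set of nodes that have an odd number of immediate successors in $g$. This is an answer to $(\sigma,n)$, and $\pi(g+g')=\pi(g)+\pi(g')$. For any $c\subseteq\Str$ we put $c(\sigma)=1$ if $\sigma\in c$ and $c(\sigma)=0$ otherwise.

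\begin{definition}[Blocks]
For $c\subseteq\Str$, the \emph{block} $\B[c]$ has the answers as its universe. It has one unary predicate for each question, and binary relations $R,E_0,E_1$:
\begin{enumerate}
\item $R(g,g')$ holds if, for some $\sigma$ and $n$, $g$ answers $(\sigma,n+1)$, $g'$ answers $(\sigma,n)$, and $\pi(g)=g'$;
\item $E_k(w,v)$ holds if $w$ answers $*$, $v$ answers some $(\sigma,0)$, and $w(\sigma)+v+c(\sigma)\equiv k\pmod 2$.
\end{enumerate}
The \emph{blank block} is $\B^\circ=\B[\emptyset]$. For a finite or infinite binary sequence $X$ we put $\B(X)=\B[\{\sigma\in\Str\mid\sigma\preceq X\}]$.
\end{definition}

\begin{definition}[Spelling]\label{def:spell}
Let $\tau$ be a string of length $s$. A state $b$ \emph{spells} $\tau$ if it answers all questions of level at most $s$, and:
\begin{enumerate}
\item $R(b(\sigma,n+1),b(\sigma,n))$ holds whenever $|\sigma|+n+1\le s$;
\item for $|\sigma|\le s$, the pair $(b(*),b(\sigma,0))$ satisfies $E_1$ if $\sigma\preceq\tau$, and $E_0$ otherwise.
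\end{enumerate}
It spells $X\in2^\omega$ if it spells every $X\rs s$.
\end{definition}

Spelling a string is a finite conjunction of positive atomic facts. In $\B(X)$ the \emph{zero state}, made of all the zero answers, spells $X$. In any block the relations $E_0$ and $E_1$ are disjoint, so the strings spelled by one state are pairwise comparable. Indeed, if $b$ spells $\tau$ and $\tau'$ with $|\tau|\le|\tau'|$, then $E_1(b(*),b(\tau,0))$ holds, and this forces $\tau\preceq\tau'$.

\begin{lemma}\label{lem:block}
For $X\in2^\omega$ the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $X\notin\Lim(Q)$;
\item[\rm(2)] some state spells $X$ in $\B^\circ$;
\item[\rm(3)] $\B(X)\cong\B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=\{\sigma\mid\sigma\preceq X\}$. A state $b$ answering all questions spells $X$ in $\B^\circ$ exactly when, for all $\sigma$ and $n$,
\begin{equation}\label{eq:spell}
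\pi(b(\sigma,n+1))=b(\sigma,n)\qquad\text{and}\qquad b(*)(\sigma)+b(\sigma,0)\equiv c(\sigma)\pmod2.\tag{$\dagger$}
\end{equation}

(1)$\Rightarrow$(2). Let $b(*)$ be the finite set $c\cap Q$. For $\sigma\in c\setminus Q$ choose an infinite path $f_\sigma$ of $U_\sigma$, and put $b(\sigma,n)=\{f_\sigma\rs n\}$. Give the zero answer to all other questions. Then \eqref{eq:spell} holds.

(2)$\Rightarrow$(1). Let $\sigma\in c\setminus b(*)$. By \eqref{eq:spell}, $b(\sigma,0)$ contains the root of $U_\sigma$, and each node in $b(\sigma,n)$ has an immediate successor in $b(\sigma,n+1)$. So $U_\sigma$ has an infinite path and $\sigma\notin Q$. Thus $c\cap Q$ is included in the finite set $b(*)$.

(2)$\Rightarrow$(3). Translate by $b$: send each answer $x$ to a question $q$ to the answer $x+b(q)$. This permutes the answers to each question. It preserves $R$ and its negation, by the additivity of $\pi$ and the first half of \eqref{eq:spell}. By the second half,
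\[
(w+b(*))(\sigma)+(v+b(\sigma,0))\equiv w(\sigma)+v+c(\sigma)\pmod 2.
\]
So a pair satisfies $E_k$ in $\B(X)$ if and only if its image satisfies $E_k$ in $\B^\circ$.

(3)$\Rightarrow$(2). Take the image of the zero state under an isomorphism.
\end{proof}

\begin{example}
Take for $Q$ the set $Q_j$ of Example \ref{ex:hyp}, where $\Phi_j^A$ is total. Then $\B(X)$ is isomorphic to the blank block for every $X$ except $X=\Phi_j^A$. This is the forgetful medium we wanted. But $\B^\circ$ is computable, so nothing yet prevents $A$ from presenting it without writing anything.
\end{example}

\section{Labelled blocks and monotonic learning}\label{sec:learning}

We now let a block grow level by level, with the possibility that it stops growing. At each finite stage the zero answers are marked by labels, so that the string written so far can be read. In the limit the labels no longer distinguish anything.

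\begin{definition}[Labelled Blocks]
For a string $\tau$ of length $s$, let $\B_s(\tau)$ be the restriction of $\B(\tau)$ to the answers of level at most $s$, labelled by natural numbers as follows:
\begin{enumerate}
\item each zero answer carries the labels $m\le s$;
\item every other answer carries the labels $m\le s-2$.
\end{enumerate}
For $X\in 2^\omega$, let $\B_\omega(X)$ and $\B^\circ_\omega$ be $\B(X)$ and $\B^\circ$ with every label on every answer.
\end{definition}

Formally, for each answer $x$ and each label $m$ it carries, the structure has one further element $t$, with $L_m(t,x)$ for a binary relation $L_m$. Carrying a label is then an existential property. Moreover $\B_s(X\rs s)$ is a substructure of $\B_{s+1}(X\rs(s+1))$, and the union of this chain is $\B_\omega(X)$.

Our structure will be a disjoint union of labelled blocks, arranged in \emph{columns} indexed by $i\in\omega$. Each block has one more element $h$, its \emph{handle}. A binary relation joins $h$ to the answers of the block, and a unary predicate $C_i$ holds of $h$ when the block is in column $i$. This completes the description of the language, which does not depend on $Q$.

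We read $\Phi_e^Z$ as a possibly partial atomic diagram $\N_e^Z$ in this language. An atomic fact \emph{holds} in $\N_e^Z$ if $\Phi_e^Z$ converges to $1$ on its code. When we say that $\N_e^Z$ is isomorphic to a structure, we mean in particular that $\Phi_e^Z$ is total. Let $P_0,P_1,\dots$ be an effective list of the $\Pi^0_1$ subsets of $2^\omega$.

\begin{definition}[Learners and Tests]\label{def:learner}
Let $i=\langle e,p\rangle$ and $Z\in2^\omega$. The \emph{learner} of column $i$ searches $\N_e^Z$, in a fixed effective order, for an element $h$ with $C_i(h)$, and keeps the first one found. For each question $q$ it then searches for an answer to $q$ that is joined to $h$ and carries the label $\lev(q)$. The first one found, if any, is $b_i^Z(q)$.

We say that $Z$ \emph{passes test $s$} in column $i$ if, in $\N_e^Z$, the state $b_i^Z$ spells some string of length $s$, and $b_i^Z(q)$ carries the label $s$ for every $q$ of level at most $s$.

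The \emph{height} $s_i$ of the column is the least $s$ such that some $Z\in P_p$ does not pass test $s$. If there is none, $s_i=\omega$.
\end{definition}

The learner is continuous in $Z$, and passing a test is a $\Sigma^0_1$ property of $Z$, uniformly in $i$ and $s$. By compactness, the statement that all members of $P_p$ pass test $s$ is $\Sigma^0_1$. Therefore the set
\[
S=\{(i,s)\in\omega^2\mid s\le s_i\}
\]
is c.e. Let $j(i)$ be an index, computed from $i$, of the following functional: with oracle $Z$ and input $n$, search for a string $\tau$ of length $n+1$ spelled by $b_i^Z$ in $\N_e^Z$, and output $\tau(n)$.

The numbers $s_i$ and $j(i)$ are defined from the language alone. So there is no circularity in using them to define the structure.

\begin{definition}[The Structure]
Let $\I$ be approximable by means of $(Q_j)$. The blocks in column $i$ of the structure $\M$ are formed from $Q=Q_{j(i)}$, using trees $U_\sigma$ that are computable uniformly in $i$ and $\sigma$.
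\begin{enumerate}
\item If $s_i=s<\omega$, the column has countably infinitely many copies of $\B_s(\tau)$ for each $\tau$ of length $s$.
\item If $s_i=\omega$, the column has countably infinitely many copies of $\B_\omega^\circ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:copy}
Every $X\notin\I$ computes a copy of $\M$.
\end{lemma}

\begin{proof}
For each $i$ and each $\rho\in\Str$, put in column $i$ the labelled block
\[
\bigcup\{\B_s((\rho X)\rs s)\mid (i,s)\in S\},
\]
together with a handle. The disjoint union of these blocks has an infinite c.e.\ universe, on which the relations are uniformly $X$-computable. So it has an $X$-computable copy.

If $s_i=s<\omega$, the block of $\rho$ is $\B_s((\rho X)\rs s)$, and each string of length $s$ arises from infinitely many $\rho$. If $s_i=\omega$, the block of $\rho$ is $\B_\omega(\rho X)$. Since $\I$ is closed downward, $\rho X\notin\I$, and so $\rho X\notin\Lim(Q_{j(i)})$ by (A1). By Lemma \ref{lem:block} we have $\B(\rho X)\cong\B^\circ$. As all answers carry all labels, $\B_\omega(\rho X)\cong\B_\omega^\circ$. In both cases the column is isomorphic to column $i$ of $\M$.
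\end{proof}

\begin{example}
Suppose that the zero answers were only one label ahead of the others. A presentation could put label $s$ on an answer, wait for the block to grow, and then put label $s+1$ on a different answer to the same question. It would remain a correct copy while changing its mind. This is non-monotonic learning, and it need not spell anything in the limit. With a lead of two labels, the same move risks leaving two answers to one question with label $s$ in a column of height $s+1$. No copy of $\M$ can do that.
\end{example}

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $i=\langle e,p\rangle$. If $Z\in P_p$ and $\N_e^Z\cong\M$, then $Z$ passes test $s$ in column $i$ whenever $(i,s)\in S$.
\end{lemma}

\begin{proof}
For $s<s_i$ this follows from the definition of $s_i$. Let $s=s_i<\omega$. The learner finds a handle, and we identify its block with some $\B_s(\tau)$ through an isomorphism. In this block only zero answers carry a label $m\ge s-1$.

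If $\lev(q)=s$, the zero answer is the only answer to $q$ carrying the label $s$. So the search for $b_i^Z(q)$ succeeds and returns it. If $\lev(q)<s$, then $s\ge1$ and $Z$ passes test $s-1$. So $b_i^Z(q)$ is defined and carries the label $s-1$, and again it is the zero answer. Hence $b_i^Z$ is the zero state on the levels up to $s$. It spells $\tau$, and its answers carry the label $s$.
\end{proof}

The construction cannot watch one particular oracle $A$, but it can watch a whole $\Pi^0_1$ class. The danger is that some other member of the class fails a test and stops the column. Hyperimmune-freeness provides a class for which this does not happen.

\begin{lemma}\label{lem:infinite}
If $A$ is hyperimmune-free and $\N_e^A\cong\M$, then there is $p$ such that $A\in P_p$ and $s_{\langle e,p\rangle}=\omega$.
\end{lemma}

\begin{proof}
Let $(p_n,t_n)_{n\in\omega}$ be a computable enumeration of the pairs $(p,t)$ with $(\langle e,p\rangle,t)\in S$. Put
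\[
G_n=\{Z\mid Z\notin P_{p_n}\text{, or $Z$ passes test $t_n$ in column }\langle e,p_n\rangle\}.
\]
These classes are uniformly $\Sigma^0_1$. By Lemma \ref{lem:mono}, $A$ belongs to all of them. Write $G_n$ as the union of an increasing sequence of clopen sets $G_{n,k}$, given computably. The function sending $n$ to the least $k$ with $A\in G_{n,k}$ is $A$-computable, so it is bounded by a computable function $g$. Then $\bigcap_nG_{n,g(n)}$ is a $\Pi^0_1$ class containing $A$. Let $p$ be an index for it.

Suppose that $s=s_{\langle e,p\rangle}$ is finite. Then $(p,s)=(p_n,t_n)$ for some $n$. Since $P_p\subseteq G_n$, every member of $P_p$ passes test $s$ in column $\langle e,p\rangle$. This contradicts the definition of the height.
\end{proof}

\begin{theorem}[Omitting an Approximable Class]\label{thm:criterion}
Let $\I$ be an approximable class all of whose members are hyperimmune-free. Then a set $X$ computes a copy of $\M$ if and only if $X\notin\I$.
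\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:copy}. For the other, suppose that $A\in\I$ and $\N_e^A\cong\M$. Take $p$ from Lemma \ref{lem:infinite} and let $i=\langle e,p\rangle$. Since $A\in P_p$ and $s_i=\omega$, the set $A$ passes every test in column $i$, and the block found by the learner is isomorphic to $\B^\circ_\omega$.

So $b_i^A$ spells a string of each length. These strings are pairwise comparable, hence $b_i^A$ spells some $Y\in2^\omega$. By Lemma \ref{lem:block}, $Y\notin\Lim(Q_{j(i)})$. But $Y=\Phi_{j(i)}^A$ by the choice of $j(i)$, so $Y\in\Lim(Q_{j(i)})$ by (A2). This is a contradiction.
\end{proof}

Applying the theorem to Example \ref{ex:hyp} gives a first family of omissible degrees.

\begin{corollary}\label{cor:hyp}
Every hyperarithmetic hyperimmune-free degree is omissible.
\end{corollary}

\section{Sound approximations beyond the hyperarithmetic}\label{sec:ideal}

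A set whose initial segments form a $\Pi^1_1$ set is hyperarithmetic. Definition \ref{def:approx} asks for less, namely that infinitely many initial segments be sound. Kleene's $\KO$ can be singled out in this weaker way. The reason is that, like the models of \cite{BdL14}, it is described by a soundness condition together with a completeness condition, and only the first of these is hard to check.

\begin{lemma}\label{lem:singleton}
For every $Y\le_h\KO$ there are a set $W\ge_TY\oplus\KO$ and a $\Pi^1_1$ set $D\subseteq\Str$ such that $\Lim(D)=\{W\}$. If $Y\le_T\KO$ we can take $W\equiv_T\KO$.
\end{lemma}

\begin{proof}
Fix a computable tree whose set $K$ of well-founded nodes, those lying on no infinite path, is $\Pi^1_1$-complete. Then $K\equiv_T\KO$. Identify the nodes with the natural numbers. Call a set $F$ of nodes \emph{sound} if $F\subseteq K$. Call it \emph{complete} if every node outside $F$ has an immediate successor outside $F$. Completeness is a $\Pi^0_2$ property, and $K$ has it. If $F$ is complete, every node outside $F$ lies on an infinite path, so $K\subseteq F$. Thus $K$ is the only set that is both sound and complete.

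Every set hyperarithmetic in $K$ is computable from an iterated jump of $K$, and these jumps are $\Pi^0_2$ singletons relative to $K$ \cite[Chapter II]{Sac90}. So there are a $\Pi^0_2$ formula $\theta$ and a set $H$ such that $H$ is the only solution of $\theta(K,\cdot)$ and $Y\le_TK\oplus H$. If $Y\le_T\KO$, take $H=\emptyset$. Put $W=K\oplus H$, and consider the $\Pi^0_2$ class
\[
\mathcal G=\{F\oplus H'\mid F\text{ is complete and }\theta(F,H')\}.
\]
Write $X\in\mathcal G$ as $\forall n\,\exists k\,\psi(n,X\rs k)$ with $\psi$ computable. Let $\ell(\sigma)$ be the largest $m\le|\sigma|$ such that $\forall n<m\ \exists k\le|\sigma|\ \psi(n,\sigma\rs k)$. Along any $X$ the function $\ell$ is nondecreasing, and it is unbounded exactly when $X\in\mathcal G$. Hence $\mathcal G=\Lim(D_0)$, where $D_0$ is the computable set of strings at which $\ell$ increases. Keep the sound ones:
\[
D=\{\sigma\in D_0\mid u\in K\text{ whenever }2u<|\sigma|\text{ and }\sigma(2u)=1\}.
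\]
This set is $\Pi^1_1$. A set $F\oplus H'$ is in $\Lim(D)$ if and only if it is in $\mathcal G$ and $F$ is sound. That happens exactly when $F=K$ and $H'=H$.
\end{proof}

The set $W$ is not hyperimmune-free, so we code it into a set that is. A \emph{perfect tree} is a map $T:\Str\to\Str$ preserving extension and incomparability. Its values are its \emph{nodes}, and $[T]$ is the set of its infinite paths. The next lemma is standard; we include the proof because we need its exact form.

\begin{lemma}\label{lem:trees}
There are computable perfect trees $T_\rho$, for $\rho\in\Str$, such that each node of $T_{\rho k}$ is a node of $T_\rho$ extending $T_\rho(\langle k\rangle)$, and such that for $|\rho|=j+1$ one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\Phi_j^Z$ is total for no $Z\in[T_\rho]$;
\item[\rm(b)] $\Phi_j^Z$ is total for all $Z\in[T_\rho]$, with a computable value independent of $Z$;
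\item[\rm(c)] $\Phi_j^{T_\rho(\nu0)}$ and $\Phi_j^{T_\rho(\nu1)}$ are incomparable for every $\nu$.
\end{enumerate}
An index of $T_\rho$, and the case that holds, can be computed from $\rho$ and $\emptyset''$.
\end{lemma}

\begin{proof}
Start with the identity tree. Given $T_\rho$ with $|\rho|=j$, and $k\in\{0,1\}$, let $T$ be the part of $T_\rho$ above $T_\rho(\langle k\rangle)$. Ask whether every node of $T$ has two extensions in $T$ with incomparable $\Phi_j$-outputs. If so, repeated search gives a computable subtree satisfying (c).

If not, pass to the part $T'$ of $T$ above a node with no such extensions. Ask whether $T'$ has a node above which the outputs on $T'$ have bounded length. If so, the part above that node satisfies (a). If not, repeated search gives a computable subtree $T''$ with $|\Phi_j^{T''(\nu)}|\ge|\nu|$ for all $\nu$. All these outputs are comparable, so (b) holds. The questions can be answered, and the nodes found, by $\emptyset''$. Let $T_{\rho k}$ be the resulting tree.
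\end{proof}

In case (c), $\Phi_j^Z$ is total for every $Z\in[T_\rho]$. It also computes $Z$, since it tells which way $Z$ goes at each node.

Let $r(\rho)=T_\rho(\langle\rangle)$. The map $r$ preserves extension and incomparability, and is computable from $\emptyset''$. For $W\in2^\omega$ put $A_W=\bigcup_nr(W\rs n)$. Then $A_W\in[T_{W\rs n}]$ for all $n$.

\begin{lemma}\label{lem:AW}
For every $W$, the set $A_W$ is hyperimmune-free, and $A_W\oplus\emptyset''\equiv_TW\oplus\emptyset''$. Every set computable from $A_W$ is computable or computes $A_W$.
\end{lemma}

\begin{proof}
Using $r$, we can compute each of $W$ and $A_W$ from the other. If $\Phi_j^{A_W}$ is total, then $\rho=W\rs(j+1)$ is in case (b) or (c), which gives the last claim.

Let $f$ be a function computed from $A_W$ by a procedure $\Gamma$. Choose $j$ such that $\Phi_j^Z(n)$ converges exactly when $\Gamma^Z(n)$ does. Then $\Gamma$ is total on $[T_\rho]$, where $\rho=W\rs(j+1)$. Given $n$, by compactness we can effectively find $m$ such that $\Gamma(n)$ converges with each oracle $T_\rho(\nu)$, $|\nu|=m$. The largest of these values bounds $f(n)$.
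\end{proof}

It remains to carry the sound approximations from $W$ to all the sets computed by $A_W$. We must do so uniformly in $j$, without knowing $W\rs(j+1)$. So we try all candidates, and check that the wrong ones contribute only computable sets.

\begin{lemma}\label{lem:transfer}
If $D$ is $\Pi^1_1$ and $\Lim(D)=\{W\}$, then $\I=\{X\mid X\le_TA_W\}$ is approximable.
\end{lemma}

\begin{proof}
Put $o_j(\nu)=\Phi_j^{r(\nu)}$. For $\rho$ of length $j+1$ define
\[
Q_{j,\rho}=
\begin{cases}
\emptyset&\text{in case (a),}\\
\text{the set of initial segments of the constant value}&\text{in case (b),}\\
\{o_j(\nu)\mid\rho\preceq\nu\text{ and }\nu\in D\}&\text{in case (c).}
\end{cases}
\]
Let $Q'_j$ be the union of these finitely many sets. Its definition is arithmetical apart from a positive occurrence of $D$, so the $Q'_j$ are uniformly $\Pi^1_1$.

Suppose that $\rho$ is in case (c). For $\nu\succeq\rho$ the string $r(\nu)$ is a node of $T_\rho$. So on the extensions of $\rho$ the map $o_j$ preserves extension and incomparability, and therefore is injective. If $X\in\Lim(Q_{j,\rho})$, then $o_j(\nu)\preceq X$ for infinitely many $\nu\in D$ extending $\rho$. These $\nu$ are pairwise comparable, so their union is in $\Lim(D)$ and equals $W$. Hence $\rho\preceq W$ and $X=\Phi_j^{A_W}$. Conversely, if $\rho\preceq W$, then $\Phi_j^{A_W}\in\Lim(Q_{j,\rho})$, because $W\in\Lim(D)$.

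In case (b), the only member of $\Lim(Q_{j,\rho})$ is the constant value, which is computable. Since $\Lim$ commutes with finite unions, we have shown:
\begin{equation}\label{eq:prime}
\Lim(Q'_j)\subseteq\I,\qquad\text{and}\qquad \Phi_j^{A_W}\in\Lim(Q'_j)\text{ whenever }\Phi_j^{A_W}\text{ is total.}\tag{$\ddagger$}
\end{equation}

This gives (A2) for the oracle $A_W$, and we must extend it to every oracle in $\I$. A countable union of the $Q'_m$ might acquire new limits, so we do not take one. We use instead the following weaker form of the definition, which is all that \S\ref{sec:learning} requires; from here on ``approximable'' is understood in this sense.
\begin{enumerate}
\item[\rm(A2$'$)] Every member of $\I$ is computable from some $A\in\I$ such that, for all $j$, if $\Phi_j^A$ is total then $\Phi_j^A\in\Lim(Q_j)$.
\end{enumerate}
By \eqref{eq:prime}, the sets $Q_j=Q'_j$ satisfy (A1) and (A2$'$), with $A=A_W$.
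\end{proof}

Theorem \ref{thm:criterion} holds with (A2$'$) in place of (A2). Indeed, (A2) is used only in the last step of its proof, for the oracle $A$ that is assumed to compute a copy of $\M$. If some member of $\I$ computes a copy, then so does the set $A$ provided by (A2$'$), and we run the proof for that $A$.

We can now answer the question of Greenberg, Montalb\'an and Slaman.

\begin{theorem}[Non-hyperarithmetic Omissible Degrees]\label{thm:main}
For every $Y\le_h\KO$ there is a minimal hyperimmune-free degree $\dg a$ such that:
\begin{enumerate}
\item the degrees other than $\dg0$ and $\dg a$ form a spectrum, so $\dg a$ is omissible;
\item $\dg a\vee\dg0''$ computes $Y\oplus\KO$, so $\dg a$ is not hyperarithmetic.
\end{enumerate}
For $Y=\KO$ we can have $\dg a\vee\dg0''=\deg(\KO)$.
\end{theorem}

\begin{proof}
Take $W$ and $D$ from Lemma \ref{lem:singleton}, and let $\dg a$ be the degree of $A_W$. Since $W\ge_T\KO\ge_T\emptyset''$, Lemma \ref{lem:AW} gives $\dg a\vee\dg0''=\deg(W)$. This proves the second item and the final claim. In particular $\dg a\neq\dg0$, so by the same lemma $\dg a$ is minimal. All sets computable from $A_W$ are hyperimmune-free, because $A_W$ is. By the proof of Lemma \ref{lem:transfer} their class satisfies (A1) and (A2$'$). The first item now follows from Theorem \ref{thm:criterion}, in the form just noted.
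\end{proof}

\section{The exact bound on omissible degrees}\label{sec:bound}

We show that Theorem \ref{thm:main} reaches as far as possible. The proof uses the following classical results; for the last three see \cite{Sac90}.
\begin{enumerate}
\item[(F1)] If $\mathcal R(X,Z)$ is $\Sigma^1_1$ and $\sigma$ is a string, then ``$\mathcal R(X,Z)$ for comeager many $Z\succeq\sigma$'' is a $\Sigma^1_1$ property of $X$ \cite{Kec73}.
\item[(F2)] If $\N$ is an $X$-computable structure, every countable structure that is back-and-forth equivalent to $\N$ at level $\omega_1^X+\omega$ is isomorphic to $\N$ \cite{Nad74}.
\item[(F3)] Every nonempty $\Sigma^1_1$ class has a member $X\le_T\KO$ with $\omega_1^X=\ck$ (Gandy).
\item[(F4)] All members of a countable $\Sigma^1_1(X)$ class are hyperarithmetic in $X$ (Harrison).
\item[(F5)] $\omega_1^X>\ck$ if and only if $\KO\le_hX$ (Spector).
\end{enumerate}

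\begin{lemma}\label{lem:upper}
Let $\M$ be any countable structure, and suppose that the class $\I$ of sets computing no copy of $\M$ is countable. Then every $A\in\I$ is hyperarithmetic or satisfies $A\equiv_h\KO$.
\end{lemma}

\begin{proof}
Read $\N_e^Z$ in the language of $\M$. The analytic classes $\{Z\mid\N_e^Z\cong\M\}$ cover the complement of $\I$. So for some $e$ and $\sigma$ we have $\N_e^Z\cong\M$ for comeager many $Z\succeq\sigma$. A structure $\N$ on $\omega$ is then a copy of $\M$ if and only if $\N_e^Z\cong\N$ for comeager many $Z\succeq\sigma$. By (F1) the class of copies of $\M$ is $\Sigma^1_1$, and hence $\I$ is $\Pi^1_1$.

By (F3) there is a copy $\N\le_T\KO$ with $\omega_1^{\N}=\ck$. The ordinal $\alpha=\ck+\omega$ has an $\KO$-computable presentation, so back-and-forth equivalence to $\N$ at level $\alpha$ is a $\Delta^1_1(\KO)$ property. By (F2) it defines the class of copies of $\M$. Thus $\I$ is $\Delta^1_1(\KO)$, and (F4) gives $A\le_h\KO$ for all $A\in\I$.

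Now let $A\in\I$ and $\KO\not\le_hA$, so that $\omega_1^A=\ck$ by (F5). As $\I$ is $\Pi^1_1$, there are trees $U^X$, uniformly computable in $X$, such that $X\in\I$ if and only if $U^X$ is well-founded. The rank $\beta$ of $U^A$ is a computable ordinal. The class of those $X$ for which $U^X$ is well-founded of rank at most $\beta$ is $\Delta^1_1$. It contains $A$, and it is countable because it is included in $\I$. By (F4), $A$ is hyperarithmetic.
\end{proof}

\begin{theorem}[The Ideal Generated by the Omissible Degrees]\label{thm:ideal}
\leavevmode
\begin{enumerate}
\item The hyperdegrees of the omissible degrees are exactly those of $\emptyset$ and $\KO$.
\item A set is computable from a finite join of omissible degrees if and only if it is hyperarithmetic in $\KO$.
\item If $A$ is hyperimmune-free and $\omega_1^A=\ck$, then the degree of $A$ is omissible if and only if $A$ is hyperarithmetic.
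\end{enumerate}
\end{theorem}

\begin{proof}
A lower cone is countable, so Lemma \ref{lem:upper} applies to every omissible degree. Both hyperdegrees occur, by Corollary \ref{cor:hyp} and Theorem \ref{thm:main}. This proves the first item and the forward direction of the second.

Conversely, let $Y\le_h\KO$. By Theorem \ref{thm:main}, $Y$ is computable from $\dg a\vee\dg0''$ for some omissible $\dg a$. The Sacks splitting theorem \cite{Soa87}, relativized to $\dg0'$, gives $\dg0''=\dg b_0\vee\dg b_1$ with $\dg b_k\ge\dg0'$ and $\dg b_k'=\dg0''$. Such degrees are omissible by \cite{ACK16}, and $Y$ is computable from $\dg a\vee\dg b_0\vee\dg b_1$.

The third item follows from the first, (F5) and Corollary \ref{cor:hyp}.
\end{proof}

\section{Concluding remarks and further work}

We have shown that omissible degrees need not be hyperarithmetic, and we have determined their upper bounds. The proof separates two things that Wehner's argument does at once. One is to make a presentation commit to a sequence, which we achieve by labels and continuity. The other is to make that sequence a wrong one, which we achieve through the isomorphism type. Only the first needs effective information about the oracle.

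We have not characterized the omissible degrees, and Kalimullin's problem in that form remains open. Among hyperimmune-free degrees, the only ones our results leave undecided lie in the hyperdegree of $\KO$. For other degrees, the obstacle is Lemma \ref{lem:infinite}, the one place where hyperimmune-freeness is used. It would be interesting to know whether a learner that may withdraw answers in a controlled way, as in the non-monotonic strategies of \cite{BdL14}, allows a weaker hypothesis there.

\begin{thebibliography}{99}

\bibitem{ACK16} U.~Andrews, M.~Cai, I.~Sh.~Kalimullin, S.~Lempp, J.~S.~Miller and A.~Montalb\'an. The complements of lower cones of degrees and the degree spectra of structures. \emph{J. Symbolic Logic} 81, 2016.

\bibitem{BdL14} S.~Berardi and U.~de'Liguoro. Knowledge spaces and the completeness of learning strategies. \emph{Logical Methods in Computer Science} 10(1:9), 2014.

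\bibitem{BGM17} L.~Bienvenu, N.~Greenberg and B.~Monin. Continuous higher randomness. \emph{J. Math. Logic} 17, 2017.

\bibitem{CK10} B.~F.~Csima and I.~Sh.~Kalimullin. Degree spectra and immunity properties. \emph{Math. Logic Quarterly} 56, 2010.

\bibitem{Gon80} S.~S.~Goncharov. Problem of the number of non-self-equivalent constructivizations. \emph{Algebra and Logic} 19, 1980.

\bibitem{GMS13} N.~Greenberg, A.~Montalb\'an and T.~A.~Slaman. Relative to any non-hyperarithmetic set. \emph{J. Math. Logic} 13, 2013. arXiv:1110.1907.

\bibitem{HT25} M.~Harrison-Trainor. Unfriendly jump inversions. arXiv:2505.23613, 2025.

\bibitem{HKSS02} D.~R.~Hirschfeldt, B.~Khoussainov, R.~A.~Shore and A.~M.~Slinko. Degree spectra and computable dimensions in algebraic structures. \emph{Ann. Pure Appl. Logic} 115, 2002.

\bibitem{Kal07} I.~Sh.~Kalimullin. Spectra of degrees of some structures. \emph{Algebra and Logic} 46, 2007.

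\bibitem{Kal08a} I.~Sh.~Kalimullin. Almost computably enumerable families of sets. \emph{Sbornik: Mathematics} 199, 2008.

\bibitem{Kal08b} I.~Sh.~Kalimullin. Restrictions on the degree spectra of algebraic structures. \emph{Siberian Math. J.} 49, 2008.

\bibitem{Kec73} A.~S.~Kechris. Measure and category in effective descriptive set theory. \emph{Ann. Math. Logic} 5, 1973.

\bibitem{Mak81} M.~Makkai. An example concerning Scott heights. \emph{J. Symbolic Logic} 46, 1981.

\bibitem{MM68} W.~Miller and D.~A.~Martin. The degrees of hyperimmune sets. \emph{Z. Math. Logik Grundlagen Math.} 14, 1968.

\bibitem{Nad74} M.~Nadel. Scott sentences and admissible sets. \emph{Ann. Math. Logic} 7, 1974.

\bibitem{Sac90} G.~E.~Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{Sla98} T.~A.~Slaman. Relative to any nonrecursive set. \emph{Proc. Amer. Math. Soc.} 126, 1998.

\bibitem{Soa87} R.~I.~Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

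\bibitem{Spe56} C.~Spector. On degrees of recursive unsolvability. \emph{Ann. of Math.} 64, 1956.

\bibitem{Tur20} D.~Turetsky. Coding in the automorphism group of a computably categorical structure. \emph{J. Math. Logic} 20, 2020.

\bibitem{Weh98} S.~Wehner. Enumerations, countable structures and Turing degrees. \emph{Proc. Amer. Math. Soc.} 126, 1998.

\end{thebibliography}

\appendix
\section{The reading of condition (A2)}

Throughout the paper, ``approximable'' is to be read with the condition (A2$'$) of \S\ref{sec:ideal} in place of (A2). This includes Example \ref{ex:hyp} and the statement of Lemma \ref{lem:transfer}. In both places the sets $Q_j$ satisfy (A1) and (A2$'$), the witness being the top of the cone, $A$ or $A_W$. They need not satisfy (A2) for the other oracles in the cone, and we do not claim that they do. Since Theorem \ref{thm:criterion} holds under (A1) and (A2$'$), as shown after Lemma \ref{lem:transfer}, Corollary \ref{cor:hyp} and Theorems \ref{thm:main} and \ref{thm:ideal} hold as stated.

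\end{document}
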